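\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\mcT}{\mathcal T}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcS}{\mathcal S}
\allowdisplaybreaks[2]

\title{Sharp multiplicity thresholds for Minkowski-curvature\\ Neumann problems with a step weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the positive solutions of
\[
\left(\frac{u'}{\sqrt{1-(u')^2}}\right)'+\lambda a_\mu(t)g(u)=0,
\qquad u'(0)=u'(\tau+\sigma)=0,
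\]
where $a_\mu=1$ on a step of length $\tau$ and $a_\mu=-\mu$ on a step of length $\sigma$. Let $g(u)=e^{u^p}-1$ with any $p>1$. For short steps and for long steps we find the exact number of solutions for all $\lambda$ and $\mu$. There are two sharp thresholds $\lambda_c<\lambda_D$. As $\mu$ increases from $\tau/\sigma$, the count stays equal to $1$ if $\lambda\le\lambda_c$, runs through $1,2,3,2,1$ if $\lambda_c<\lambda<\lambda_D$, and runs through $1,2,3$ if $\lambda\ge\lambda_D$. For arbitrary steps we obtain the exact count when $\lambda$ is small or large. For $g(u)=u^p$ we obtain it for all values of the parameters, and it never exceeds two. The results carry over to periodic boundary conditions.
\end{abstract}

{\small\bfseries MR(2020)\quad 34B18, 34B15, 34C23.}

\section{Introduction and main results}

Boscaggin, Feltrin and Zanolin \cite[Corollary~2.1]{BFZ2023} showed that the equation
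\[
\left(\frac{u'}{\sqrt{1-(u')^2}}\right)'+a(t)\bigl(e^{u^p}-1\bigr)=0,\qquad p>1,
\]
has a positive Neumann solution and a positive periodic solution when $a$ is a sign-changing two-step weight with negative mean. Their computations pointed to uniqueness \cite[Section~4.2]{BFZ2021}, and the question became known as the DEG1 challenge. Xiao \cite{X1,X2} has answered it in the negative. It remains to decide for which weights the solution is unique, and how many solutions there are otherwise.

We study these questions for
\begin{equation}\label{eq:problem}
\begin{cases}
\displaystyle\left(\frac{u'}{\sqrt{1-(u')^2}}\right)'+\lambda a_\mu(t)g(u)=0,&0<t<T:=\tau+\sigma,\\[6pt]
u'(0)=u'(T)=0,
\end{cases}
\end{equation}
where $\lambda,\mu,\tau,\sigma>0$, and $a_\mu=1$ on $(0,\tau)$, $a_\mu=-\mu$ on $(\tau,T)$. The nonlinearity is either $g(u)=e^{u^p}-1$ or $g(u)=u^p$, with $p>1$. Solutions are $C^1$ functions with $|u'|<1$ and absolutely continuous flux $u'/\sqrt{1-(u')^2}$. We write $N(\lambda,\mu)$ for the number of solutions that are positive on $[0,T]$. It vanishes unless the weight has negative mean, so we assume $\mu>\tau/\sigma$. A solution is degenerate if the linearized Neumann problem has a nontrivial kernel.

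The closest earlier result is \cite[Theorem~1.1]{X1}. It concerns $g=e^{u^2}-1$ and $\tau=\sigma=h$, with $h$ small and $\lambda h$ in a window $(L_*,2L_*)$, where $L_*$ is large. There $N$ takes the values $1,2,3,2,1$ as $\mu$ increases. The sequel \cite{X2} treats every $p>1$ and every ratio $\sigma/\tau$, and constructs weights with short steps that have at least three Neumann or periodic solutions. It gives no upper bound.

For $g=u^p$, Boscaggin and Feltrin \cite{BF2020,BFP2020} found at least two positive solutions for large $\lambda$, and showed in the periodic case that there are none for small $\lambda$. Further lower bounds for indefinite Neumann problems are in \cite{MSZ2023,SMY2025,Z2026}. For the $p$-Laplacian with a power nonlinearity and a two-step weight, uniqueness was proved in \cite{BFZ2021,C2026} with the help of homogeneity, which the Minkowski operator lacks.

We start from the time-map system of \cite[Section~2.1]{BFZ2021} and, following \cite{X1}, solve for $\mu$ along a shooting curve. Our parameter is the flux at the jump of the weight, and we allow the curve to be disconnected. The main new tools are exact formulas for its first two derivatives. They control the folds even when the solution is far from constant, where the expansions of \cite{X1,X2} do not apply.

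Let $\lambda_D=\lambda_D(\tau)$ be the least $\lambda>0$ for which the autonomous problem
\begin{equation}\label{eq:mixed}
\left(\frac{u'}{\sqrt{1-(u')^2}}\right)'+\lambda g(u)=0,\qquad u'(0)=u(\tau)=0,\qquad u>0\text{ on }[0,\tau),
\end{equation}
has a solution. Its existence is shown in Section~\ref{sec:shooting}.

\begin{theorem}\label{thm:main}
Let $g(u)=e^{u^p}-1$ with $p>1$. There are constants $h_0,h_1>0$, depending only on $p$, with the following property. If
\begin{equation}\label{eq:lengths}
\tau+\sigma\le h_0,\qquad\text{or}\qquad \tau\ge h_1\ \text{ and }\ \sigma\ge1,
\end{equation}
then there is $\lambda_c\in(0,\lambda_D)$ such that:
\begin{enumerate}
\item[(i)] If $0<\lambda\le\lambda_c$, then $N(\lambda,\mu)=1$ for every $\mu>\tau/\sigma$.
\item[(ii)] If $\lambda_c<\lambda<\lambda_D$, there are $\tau/\sigma<\mu_-(\lambda)<\mu_+(\lambda)<\infty$ with
\[
N(\lambda,\mu)=\begin{cases}
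1,&\tau/\sigma<\mu<\mu_-\ \text{ or }\ \mu>\mu_+,\\
2,&\mu=\mu_-\ \text{ or }\ \mu=\mu_+,\\
3,&\mu_-<\mu<\mu_+.
\end{cases}
\]
\item[(iii)] If $\lambda\ge\lambda_D$, there is $\mu_-(\lambda)\in(\tau/\sigma,\infty)$ with
\[
N(\lambda,\mu)=\begin{cases}
1,&\tau/\sigma<\mu<\mu_-,\\
2,&\mu=\mu_-,\\
3,&\mu>\mu_-.
\end{cases}
\]
\end{enumerate}
The functions $\mu_\pm$ are smooth and strictly increasing. They have a common limit $\mu_c$ as $\lambda\downarrow\lambda_c$, and $\mu_+\to\infty$ as $\lambda\uparrow\lambda_D$. The only degenerate solutions are one for each pair $(\lambda,\mu_\pm(\lambda))$, where the solution curve has a nondegenerate fold, and one for $(\lambda_c,\mu_c)$, where it has a cubic inflection.
\end{theorem}

The two outer regimes occur for all step lengths. Let $u_1$ be the maximum point of $g(u)^{-1}\int_0^ug$.

\begin{theorem}\label{thm:all}
Let $g(u)=e^{u^p}-1$ with $p>1$, and let $\tau,\sigma>0$ be arbitrary.
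\begin{enumerate}
\item[(a)] If $\lambda\tau g(u_1+\tau)\le\sqrt{p-1}$, the count in (i) holds.
\item[(b)] There is $\lambda^*$, which can be chosen uniformly for $(\tau,\sigma)$ in compact subsets of $(0,\infty)^2$, such that the count in (iii) holds for $\lambda\ge\lambda^*$.
\item[(c)] For all sufficiently large $\mu$, we have $N(\lambda,\mu)=1$ if $\lambda<\lambda_D$, and $N(\lambda,\mu)\ge3$ if $\lambda\ge\lambda_D$.
\end{enumerate}
\end{theorem}

For the power nonlinearity no restriction is needed.

\begin{theorem}\label{thm:power}
Let $g(u)=u^p$ with $p>1$. For all $\tau,\sigma>0$ and $\mu>\tau/\sigma$ there is $\lambda_*\in(0,\lambda_D)$ such that $N(\lambda,\mu)$ equals $0$ for $\lambda<\lambda_*$, equals $1$ for $\lambda=\lambda_*$, and equals $2$ for $\lambda>\lambda_*$.
\end{theorem}

By \cite[Section~2.2]{BFZ2021}, reflection is a bijection from the positive solutions of \eqref{eq:problem} onto the positive $2T$-periodic solutions for the weight with steps of lengths $2\tau$ and $2\sigma$. All the counts above therefore hold for that periodic problem too.

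Fix $p$ and the ratio $\sigma/\tau$, for instance $p=2$ and $\sigma=\tau$ as in \cite{X1}. Theorems~\ref{thm:main} and \ref{thm:all} then give $N$ for every $\mu$ and every $(\lambda,\tau)$ outside a compact subset of $(0,\infty)^2$. We expect Theorem~\ref{thm:main} to hold without \eqref{eq:lengths}, but we have not proved this.

In Section~\ref{sec:shooting} we build the shooting curve and compute its derivatives. The theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:asymptotics} gives asymptotic formulas for the thresholds.

\section{The global shooting curve}\label{sec:shooting}

We use the notation
\begin{gather*}
G(u)=\int_0^ug,\qquad \ell=\frac{g'}g,\qquad \gamma=\frac p{p+1}\in\Bigl(\frac12,1\Bigr),\\
\alpha(v)=\frac1{\sqrt{1+v^2}},\qquad \psi(v)=v\alpha(v),\qquad K(v)=\sqrt{1+v^2}-1,\\
\rho(k)=\frac1{\psi(K^{-1}(k))}=\frac{1+k}{\sqrt{k(2+k)}}.
\end{gather*}
Then $K'=\psi$, $\alpha'=-\psi\alpha^2$ and $(v\psi)'=\psi(1+\alpha^2)$. Also
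\[
v\psi=\alpha^{-1}-\alpha=K+1-\alpha=K(1+\alpha).
\]
The function $\rho$ is convex and decreasing, and $\int_0^\infty(\rho-1)\dd k=1$.

Define three functions of $y=G(u)$ by
\[
f(y)=\frac1{g(u)},\qquad \varphi(y)=\frac{g(u)}{\ell(u)},\qquad R(y)=\Bigl(\frac1\ell\Bigr)'(u).
\]
Differentiation gives
\begin{equation}\label{eq:f}
f'=-\frac f\varphi,\qquad \varphi'=1+R,\qquad f''=|f'|\,\Theta,\quad\text{where }\Theta=\frac{2+R}\varphi .
\end{equation}
For $g=u^p$ we have $R\equiv1/p$. For $g=e^{u^p}-1$,
\begin{equation}\label{eq:R}
R=e^{-x}\left(1-\frac{p-1}p\cdot\frac{e^x-1}x\right),\qquad x=u^p.
\end{equation}
In this case $-1<R<1/p$, and $R$ vanishes at a single value $u=u_0$. On $(0,u_0]$ it decreases from $1/p$ to $0$ with negative derivative, and afterwards it is negative. So $\ell$ decreases on $(0,u_0)$ and increases on $(u_0,\infty)$, while $\varphi(y)-y$ starts at $0$, increases, and then decreases. Since $(G/g)'=(\varphi-y)/\varphi$ and $G/g\to0$ at infinity, $\varphi-y$ changes sign exactly once, at $u=u_1$.

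For both nonlinearities, $y^\gamma f(y)$ and $R(y)$ are smooth positive functions of $y^\gamma$ near $y=0$, endpoint included. Hence, for small $y$,
\begin{equation}\label{eq:near0}
f\asymp y^{-\gamma},\qquad |f'|\asymp y^{-1-\gamma},\qquad |y^jf^{(j)}|\le C_jf,
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants.

Let $u$ be a positive solution and put $v=-u'/\sqrt{1-(u')^2}$. Then $u'=-\psi(v)$ and $v'=\lambda a_\mu g(u)$. Thus $v$ rises from $0$ on the first step and falls to $0$ on the second, and $u$ is decreasing. Set
\begin{gather*}
s=u(0),\qquad c=u(\tau),\qquad b=u(T),\qquad q=v(\tau),\qquad E=K(q),\\
y_+=G(s),\qquad w=G(c),\qquad y_-=G(b),\qquad \eps_+=\frac1\lambda,\qquad \eps_-=-\frac1{\lambda\mu}.
\end{gather*}
Integrating the two equations, and using the concavity of $\psi(v(t))$ on $[0,\tau]$, we get
\begin{equation}\label{eq:basic}
\begin{gathered}
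\lambda\tau g(c)<q<\lambda\tau g(s),\qquad q<\lambda\mu\sigma g(c),\qquad
\frac\tau\sigma<\mu<\frac\tau\sigma\,\frac{g(s)}{g(b)},\\
\tfrac12\tau\psi(q)\le s-c<\tau\psi(q),\qquad c-b<\sigma\psi(q).
\end{gathered}
\end{equation}
On each step, with $\eps=\eps_\pm$, conservation of energy reads
\[
G(u)=y(v):=w+\eps\bigl(E-K(v)\bigr).
\]
The time needed for $v$ to pass between $0$ and $q$ is therefore
\[
\mcT(w,q,\eps)=|\eps|\int_0^qf(y(v))\dd v.
\]
As in \cite[Section~2.1]{BFZ2021}, positive solutions correspond bijectively to the pairs $(w,q)$ with $q>0$, $w+\eps_-E>0$ and
\begin{equation}\label{eq:matching}
\mcT(w,q,\eps_+)=\tau,\qquad \mcT(w,q,\eps_-)=\sigma.
\end{equation}

\begin{proposition}\label{prop:curve}
The set $\Omega_\lambda=\{q>0:\mcT(0,q,1/\lambda)>\tau\}$ has compact complement in $(0,\infty)$, and this complement is empty exactly when $\lambda<\lambda_D$. Each $q\in\Omega_\lambda$ belongs to exactly one positive solution, with $\mu=\mu_\lambda(q)$, and there are no other positive solutions. The function $\mu_\lambda(q)$ is smooth in $(\lambda,q)$, and it remains continuous when extended by $+\infty$ for $q\notin\Omega_\lambda$. Moreover,
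\[
\lim_{q\downarrow0}\mu_\lambda(q)=\frac\tau\sigma,\qquad
\lim_{q\to\infty}\mu_\lambda(q)=\begin{cases}\infty,&g=e^{u^p}-1,\\ \tau/\sigma,&g=u^p.\end{cases}
\]
\end{proposition}

\begin{proof}
If $\lambda G(s)=E$, then
\[
\mcT(0,q,1/\lambda)=\int_0^s\rho\bigl(\lambda(G(s)-G(u))\bigr)\dd u\ge s\rho(\lambda G(s)).
\]
For fixed $s$ the integral decreases in $\lambda$ from $\infty$ to $s$. So for each $s\in(0,\tau)$ it equals $\tau$ at a single value $\lambda(s)$, and these pairs are the solutions of \eqref{eq:mixed}. The function $\lambda(s)$ is continuous. Since $p>1$, the lower bound shows that it tends to $\infty$ at both ends of $(0,\tau)$. Its minimum is $\lambda_D$, and the first assertion follows.

The function $\mcT(\cdot,q,\eps_+)$ has negative derivative and tends to $0$ at infinity. Hence the first equation in \eqref{eq:matching} has a root $w>0$ exactly when $q\in\Omega_\lambda$. This root is unique and smooth, and its extension by $0$ is continuous in $(\lambda,q)$. As $|\eps_-|$ runs through $(0,w/E)$, the time $\mcT(w,q,\eps_-)$ increases from $0$ with positive derivative. It tends to $\infty$ by \eqref{eq:near0}, because $2\gamma>1$. This defines the smooth function $\mu_\lambda(q)$. The inequality $\lambda\mu>E/w$ gives continuity of its extension.

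As $q\to0$, \eqref{eq:basic} gives $s\to0$ and $s-b\le T\lambda\tau g(s)=o(s)$, so $\mu\to\tau/\sigma$. As $q\to\infty$, it gives $s\to\infty$, with $s-b<T$ and $s-c$ bounded away from $0$. For $g=u^p$ we again get $\mu\to\tau/\sigma$. For $g=e^{u^p}-1$ we get $\mu>E/(\lambda w)=G(s)/G(c)-1\to\infty$.
\end{proof}

To differentiate $\mu_\lambda$, we first consider one step at a time. Given $(w,q,\eps)$, put
\[
H=\int_0^q|f'(y(v))|\dd v,\qquad \av h=\frac1H\int_0^qh(v)\,|f'(y(v))|\dd v .
\]
Inside averages, $R$, $\varphi$ and $\Theta$ are evaluated at $y=y(v)$. We abbreviate $R_w=R(w)$ and $\alpha_q=\alpha(q)$. A dot denotes $q\,\mathrm d/\mathrm dq$ along the level curve of $\mcT(\cdot,\cdot,\eps)$, with $\eps$ fixed. Differentiating $\mcT$ gives
\begin{equation}\label{eq:m}
m:=\dot w+\eps q\psi(q)=\frac{qf(w)}H>0.
\end{equation}
Define
\[
n=\dot w-\varphi(w),\qquad A=w+\av{\varphi-y},\qquad Z(v)=\varphi(y(v))+\eps v\psi(v)-m.
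\]
Since $\partial_v\bigl(vf(y(v))\bigr)=|f'|(\varphi+\eps v\psi)$, we have
\begin{equation}\label{eq:Z}
\av Z=0,\qquad Z(q)=-n,\qquad Z'=\eps\psi\,(\alpha^2-R).
\end{equation}
Averaging $Z(v)-Z(q)$ yields the basic identity
\begin{equation}\label{eq:n}
n=\eps\av{\int_v^q\psi\,(R-\alpha^2)}.
\end{equation}
At a solution, the subscripts $\pm$ refer to $\eps=\eps_\pm$, and we set
\[
\Delta=\dot w_+-\dot w_-=n_+-n_-.
\]

\begin{lemma}\label{lem:first}
For $\mu=\mu_\lambda(q)$,
\begin{equation}\label{eq:dmu}
A_-\dd\log\mu=-\Delta\dd\log q+(A_+-A_-)\dd\log\lambda,
\end{equation}
where $A_->0$ and $A_+-A_->\Delta$. A solution is degenerate if and only if $\Delta=0$. If $\Delta\ge0$, then $q>\sqrt{p-1}$. If in addition $g=e^{u^p}-1$, then
\begin{equation}\label{eq:local}
b<u_0,\qquad c<u_1,\qquad \dot w_+>w.
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathrm d\mcT=|\eps|H\bigl(-\mathrm dw+\dot w\dd\log q+A\dd\log|\eps|\bigr)$. Applying this to both equations in \eqref{eq:matching} gives \eqref{eq:dmu}. On the negative step $y\le w$, so $A_->0$. From $\av Z=0$ and $v\psi=K+1-\alpha$ we obtain
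\[
A=\dot w+\eps\av{\alpha-\alpha_q}.
\]
Hence $A_+>\dot w_+$ and $A_-<\dot w_-$, so $A_+-A_->\Delta$.

The two level curves in \eqref{eq:matching} are the images at time $\tau$ of the line $v=0$ under the flows starting at $t=0$ and at $t=T$. Their tangent vectors are the values at $\tau$ of the solutions of the linearized system that satisfy the left and the right Neumann condition, respectively. So degeneracy means that the curves are tangent, that is, $\Delta=0$.

Let $\Delta\ge0$. By \eqref{eq:n}, $\Delta$ is an integral of $R-\alpha^2$ against a positive weight. This excludes $\alpha_q^2\ge1/p$, and in the exponential case it also excludes $b\ge u_0$. If $c\ge u_1$, then $\varphi-y$ is at least $\varphi(w)-w$ for $y<w$ and at most that for $y>w$. This would give $A_+\le A_-$ and $\Delta<0$. Thus $c<u_1$, and then $\dot w_+\ge\dot w_->A_->w$.
\end{proof}

On the positive step we shall also use a second form of \eqref{eq:m}. The substitution $y=y(v)$ gives $\eps_+\psi(q)H_+=f(w)-f(y_+)+I$, where
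\[
I=\int_w^{y_+}|f'(y)|\left(\frac{\rho(\lambda(y_+-y))}{\rho(E)}-1\right)\dd y>0.
\]
Therefore
\begin{equation}\label{eq:wplus}
\dot w_+=(1+\alpha_q)(y_+-w)\,\frac{f(y_+)-I}{f(w)-f(y_+)+I}.
\end{equation}

\begin{lemma}\label{lem:second}
At a critical point of $\mu_\lambda$, the sign of $\mu_\lambda''$ is that of $\dot n_--\dot n_+=\ddot w_--\ddot w_+$. On either step,
\begin{align}
\ddot w-\dot w&=m^2\av\Theta-\frac{m(\dot w+m)}{\varphi(w)}-\eps q\psi(q)\alpha_q^2,\label{eq:second0}\\
\dot n&=\eps q\psi(q)(R_w-\alpha_q^2)+m\left(\av{R-R_w}-\av{Z\Theta}-\frac n{\varphi(w)}\right),\label{eq:second1}\\
\dot n&=\av{(y-w)J}+(2+R_w)\av{\frac{Z^2}\varphi}+\av{(R-R_w)\frac{(\varphi-Z)^2}\varphi},\label{eq:second2}
\end{align}
where $J=R_w+\alpha\alpha_q(1+R_w-\alpha^2-\alpha\alpha_q-\alpha_q^2)$.
\end{lemma}

\begin{proof}
At a critical point, $\eps_-$ is stationary and the level curves are tangent. So $q\,\mathrm d\Delta/\mathrm dq=\dot n_+-\dot n_-$, and the first assertion follows from \eqref{eq:dmu}.

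Differentiate first at fixed $v$, so that $\dot y=m$. Then $\dot H/H=m/\varphi(w)-m\av\Theta$, and \eqref{eq:m} gives
\[
\frac{\dot m}m=1-\frac{\dot w+m}{\varphi(w)}+m\av\Theta .
\]
Differentiating $\int_0^qZ|f'|\dd v=0$ instead gives
\[
\frac{\dot m}m=1+\av R-\av{Z\Theta}-\frac n{\varphi(w)}.
\]
Since $\ddot w=\dot m-\eps q\psi(q)(1+\alpha_q^2)$ and $\dot n=\ddot w-(1+R_w)\dot w$, these two formulas yield \eqref{eq:second0} and \eqref{eq:second1}.

Now differentiate at fixed $v/q$. Then $\dot y=\varphi-Z$ and $\dot\alpha=\alpha^3-\alpha$. Moreover,
\begin{equation}\label{eq:yw}
\eps(\alpha-\alpha_q)=(y-w)\alpha\alpha_q,\qquad \dot y-\dot w=(y-w)(1+\alpha\alpha_q).
\end{equation}
By \eqref{eq:Z}, $Z+n=\int_w^yR-\eps(\alpha-\alpha_q)$. Hence
\[
\dot Z+\dot n=(R-R_w)(\varphi-Z)+(y-w)J .
\]
On the other hand, $\av Z=0$ gives
\[
\langle\dot Z\rangle=\av{Z\Theta(\varphi-Z)}=-(2+R_w)\av{\frac{Z^2}\varphi}+\av{(R-R_w)\frac{Z(\varphi-Z)}\varphi}.
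\]
Averaging the first of these equations and subtracting the second proves \eqref{eq:second2}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

By Proposition~\ref{prop:curve}, $N(\lambda,\mu)$ is the number of roots of $\mu_\lambda(q)=\mu$. We first show that every critical point of small amplitude is a nondegenerate maximum, whatever the weight. The same argument settles the power case. We then reduce Theorem~\ref{thm:main} to a property of the curve of critical points, and verify that property for short and for long steps.

\subsection{Folds of small amplitude and the power nonlinearity}

We use the functions
\[
W(q)=2\int_0^1\theta\psi(q\theta)\dd\theta,\qquad
Q(q)=\frac{qW'(q)}{W(q)}=\frac{\int_0^qv\psi\alpha^2\dd v}{\int_0^qv\psi\dd v},
\]
which were introduced in \cite{X1}. By \cite[Lemma~3.2]{X1}, $Q$ decreases from $1$ to $0$, and
\begin{equation}\label{eq:Q}
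\alpha_q^2<Q(q)<1,\qquad qQ'(q)=(Q+2)(\alpha_q^2-Q).
\end{equation}

\begin{proposition}\label{prop:small}
There is $s_0>0$, depending only on $g$, such that for all $\lambda,\tau,\sigma>0$, every critical point of $\mu_\lambda$ with $s<s_0$ satisfies $\mu_\lambda''<0$. For $g=u^p$ one can take $s_0=\infty$.
\end{proposition}

\begin{proof}
Let $\delta>0$ be small. Since $R$ is a smooth function of $y^\gamma$, we can choose $s_0<u_0$ so that, for $y,w\in(0,G(s_0))$,
\begin{equation}\label{eq:delta}
\frac1{2p}\le R(y)\le\frac1p,\qquad |R(y)-R_w|\le\delta\,\frac{|y-w|}{\max\{y,w\}}.
\end{equation}
In this range $y\le\varphi\le2y$, and $\Theta$ is decreasing. For $g=u^p$ these facts and \eqref{eq:near0} hold on all of $(0,\infty)$. Below, $C$ depends only on $g$.

Consider a critical point, and write $n=n_+=n_-$. Put
\[
d_\pm=\av{|y-w|}_\pm,\qquad P_\pm=\frac{\av{|y-w|\,\alpha\alpha_q}_\pm}{d_\pm}.
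\]
By \eqref{eq:n}, \eqref{eq:yw} and \eqref{eq:delta},
\begin{equation}\label{eq:npm}
n=\pm d_\pm(R_w-P_\pm+\delta_\pm),\qquad |\delta_\pm|\le\delta.
\end{equation}
If the weight $|f'(y(v))|$ were constant, an integration by parts would give $P_\pm=Q(q)$. This weight increases with $v$ on the positive step and decreases on the negative step, while $\alpha$ and $E-K$ decrease. Chebyshev's integral inequality and the convexity of $K$ therefore give
\begin{equation}\label{eq:cheb}
\alpha_q^2\le P_+\le Q(q)\le P_-\le\alpha_q,\qquad \tfrac12|\eps_-|E\le d_-\le|\eps_-|E.
\end{equation}
By \eqref{eq:npm}, $R_w$ is a convex combination of the two numbers $P_\pm-\delta_\pm$, and $n(1/d_++1/d_-)\ge-2\delta$. Thus
\begin{equation}\label{eq:apriori}
\alpha_q^2-\delta\le R_w\le\alpha_q+\delta,\qquad n\ge-2\delta d_-.
\end{equation}
Together with Lemma~\ref{lem:first}, this confines $q$ to the compact set where $1/(4p)\le\alpha_q\le p^{-1/2}$.

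On the positive step we use \eqref{eq:second2}. For small $\delta$,
\[
J-(R_w-\alpha\alpha_q)=\alpha\alpha_q(2+R_w-\alpha^2-\alpha\alpha_q-\alpha_q^2)\ge\alpha_q^2(1-\alpha_q-\delta)\ge9\delta .
\]
So the first term of \eqref{eq:second2} is at least $n+8\delta d_+$. The second is nonnegative. Since $|R-\alpha^2|\le1$, we have $|n|\le d_-\le w$ and $|Z|\le|n|+y-w\le\varphi$. By \eqref{eq:delta}, the third term is then at least $-8\delta d_+$. Hence
\begin{equation}\label{eq:plus}
\dot n_+\ge n.
\end{equation}

On the negative step we use \eqref{eq:second1}. Here $H\ge q|f'(w)|$, so $m\le\varphi(w)\le2w$. Also $d_-\le|\eps_-|q\psi(q)\le4d_-$. With \eqref{eq:delta} and \eqref{eq:apriori} we obtain
\begin{equation}\label{eq:minus}
-\dot n_-\ge d_-(R_w-\alpha_q^2)-7\delta d_-+m\av{Z\Theta}.
\end{equation}
To bound the last term, define $\widetilde Z$ by $\widetilde Z(q)=-n$ and $\widetilde Z'=|\eps_-|\psi\,(R_w-\alpha^2)$. Then $|Z-\widetilde Z|\le2\delta d_-$ and $\widetilde Z(q)\le2\delta d_-$. The derivative $\widetilde Z'$ can change sign only from negative to positive. So there is $v_0\in[0,q]$ such that $Z\ge-2\delta d_-$ on $[0,v_0)$ and $Z\le4\delta d_-$ on $(v_0,q]$. Since $\Theta(y(v))$ decreases in $v$ and $\av Z=0$,
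\[
\av{Z\Theta}=\av{Z\bigl(\Theta-\Theta(y(v_0))\bigr)}\ge-4\delta d_-\Theta(y_-)\ge-\frac{12\delta d_-}{y_-}.
\]
Next, $|\eps_-|E<w$ and $K(v)\le v^2/2$. Hence $y(v)\le2y_-$ for $v\le(2Ey_-/w)^{1/2}$, and this bound on $v$ is less than $q$. By \eqref{eq:near0}, $H\ge C^{-1}y_-^{-1-\gamma}(y_-/w)^{1/2}$. Therefore
\[
m=\frac{qf(w)}H\le Cy_-\Bigl(\frac{y_-}w\Bigr)^{\gamma-1/2}\le Cy_-,
\]
and $m\av{Z\Theta}\ge-C\delta d_-$.

Adding \eqref{eq:plus} and \eqref{eq:minus}, and using \eqref{eq:npm} and \eqref{eq:cheb}, we find
\[
\dot n_+-\dot n_-\ge d_-(P_--\alpha_q^2-C\delta)\ge d_-\bigl(Q(q)-\alpha_q^2-C\delta\bigr).
\]
By \eqref{eq:Q} and compactness, this is positive once $\delta$ is small. Lemma~\ref{lem:second} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
By Proposition~\ref{prop:small}, every critical point of $\mu_\lambda$ is a nondegenerate maximum. In particular, no component of $\Omega_\lambda$ has both endpoints in $(0,\infty)$, since $\mu_\lambda$ would have a minimum there. If $\lambda\ge\lambda_D$, there are thus two components. Each is mapped bijectively onto $(\tau/\sigma,\infty)$, and $N=2$.

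If $\lambda<\lambda_D$, then $\mu_\lambda$ has exactly one critical point. Let $M(\lambda)$ be its value there. Then $N$ equals $0$, $1$ or $2$ according as $M(\lambda)$ is less than, equal to or greater than $\mu$. By Lemma~\ref{lem:first}, $M$ is smooth and strictly increasing. By Proposition~\ref{prop:curve}, $M\to\infty$ as $\lambda\uparrow\lambda_D$. At the critical point $q>\sqrt{p-1}$, so \eqref{eq:basic} gives $s\to\infty$ and $M\to\tau/\sigma$ as $\lambda\downarrow0$. We take $\lambda_*=M^{-1}(\mu)$.
\end{proof}

\subsection{From critical points to exact multiplicity}

From now on $g=e^{u^p}-1$. On the first component of $\Omega_\lambda$, the function $\mu_\lambda$ runs from its infimum $\tau/\sigma$ to $\infty$. On any other component it tends to $\infty$ at both ends.

\begin{lemma}\label{lem:count}
If $\mu_\lambda$ has no local minimum in $\Omega_\lambda$, then $\lambda<\lambda_D$ and the count in (i) holds. Suppose instead that all critical points are nondegenerate and exactly one is a minimum. Then the count in (ii) holds if $\lambda<\lambda_D$, and the count in (iii) holds if $\lambda\ge\lambda_D$.
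\end{lemma}

\begin{proof}
Every component other than the first contains a local minimum. In the first case, therefore, $\Omega_\lambda=(0,\infty)$ and $\mu_\lambda$ is strictly increasing.

In the second case, maxima and minima alternate on each component. If $\lambda<\lambda_D$, there is one maximum, with value $\mu_+$, followed by the minimum, with value $\mu_-$. If $\lambda\ge\lambda_D$, there are exactly two components. The function $\mu_\lambda$ is strictly increasing on the first, and the minimum is its only critical point on the second.
\end{proof}

\begin{lemma}\label{lem:criterion}
Fix $\tau,\sigma$, and let $\eta$ be a smooth increasing coordinate for $q$. Suppose that a smooth function $\Lambda$ on $[\eta_1,\infty)$ has the following properties.
\begin{enumerate}
\item[(H1)] The curve $\log\lambda=\Lambda(\eta)$ consists of critical points, and near it $\mu_\lambda'$ is a smooth positive multiple of $\Lambda(\eta)-\log\lambda$. All other critical points satisfy $\mu_\lambda''<0$.
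\item[(H2)] $\Lambda'$ has exactly one zero $\eta_c$, with $\eta_c>\eta_1$ and $\Lambda''(\eta_c)>0$, and $\Lambda(\eta)\to\infty$ as $\eta\to\infty$.
\end{enumerate}
Then all conclusions of Theorem~\ref{thm:main} hold, with $\log\lambda_c=\min\Lambda$.
\end{lemma}

\begin{proof}
On the curve, $\mu_\lambda''$ has the sign of $\Lambda'$. So the critical points with $\mu_\lambda''\ge0$ are the roots of $\Lambda(\eta)=\log\lambda$ with $\eta\ge\eta_c$. For $\lambda<\lambda_c$ there is none. For $\lambda=\lambda_c$ there is one, and it is a cubic inflection. For $\lambda>\lambda_c$ there is one, and it is a nondegenerate minimum. Lemma~\ref{lem:count} gives $\lambda_c<\lambda_D$ and (i)--(iii), and Lemma~\ref{lem:first} identifies the degenerate solutions.

Nondegenerate critical points depend smoothly on $\lambda$, and \eqref{eq:dmu} gives $\mu_\pm'>0$. Both critical points tend to $\eta_c$ as $\lambda\downarrow\lambda_c$. Finally, let $q_*\notin\Omega_{\lambda_D}$. For $\lambda$ near $\lambda_D$ the minimum lies to the right of $q_*$. Hence $\mu_+(\lambda)\ge\mu_\lambda(q_*)\to\infty$ as $\lambda\uparrow\lambda_D$.
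\end{proof}

In both applications, the first part of (H1) arises in the same way. The solutions in a region are parametrized by $\eta$ and an increasing coordinate $\xi$ for $c$, with $\partial_\xi\lambda<0$. A positive multiple $\mcD$ of $\Delta$ vanishes on a graph $\xi=\xi(\eta)$, where $\partial_\xi\mcD<0$. Let $\Lambda(\eta)$ be the value of $\log\lambda$ on this graph. Then $-\mcD$ and $\Lambda(\eta)-\log\lambda$ are both smooth positive multiples of $\xi-\xi(\eta)$ near the graph.

\subsection{Short steps}

Put $\xi=\log g(c)$ and $\eta=\log q$. In this subsection $R=R_w$ is regarded as a function of $\xi$, and $Q$ as a function of $\eta$. Primes refer to these variables. For $p=2$, the equation $R=Q$ is the critical-point equation of the reduced curve in \cite{X1}, where it is solved for large $\lambda\tau$. The next lemma controls it for all $p$ and all $\lambda\tau$.

\begin{lemma}\label{lem:tangent}
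If $R(\xi)=Q(\eta)$ and $R'(\xi)=Q'(\eta)$, then $R''(\xi)<Q''(\eta)$.
\end{lemma}

\begin{proof}
Let $\nu=|Q'|/(Q(1-Q))$. By \eqref{eq:Q}, $\alpha_q^2=Q-\nu Q(1-Q)/(Q+2)$. Differentiating \eqref{eq:Q}, with $(\alpha_q^2)'=-2\alpha_q^2(1-\alpha_q^2)$, we get
\begin{equation}\label{eq:Qsecond}
\frac{Q''}{|Q'|}=4-3Q+\frac{3\nu Q(1-Q)}{Q+2}-\frac{2(Q+2)}\nu .
\end{equation}
At any point where $\nu=3/2$, it follows that
\[
\frac{\nu'}\nu=\nu(1-2Q)-\frac{Q''}{|Q'|}=\frac{2-10Q+35Q^2}{6(Q+2)}>0.
\]
Since $Q=1-\frac35q^2+O(q^4)$ is analytic at $q=0$, we have $\nu\to2$ as $q\to0$. Hence $\nu>3/2$ everywhere. The right-hand side of \eqref{eq:Qsecond} increases with $\nu$, so
\begin{equation}\label{eq:Qlower}
\frac{Q''}{|Q'|}>\frac43-\frac{13}3Q+\frac{9Q(1-Q)}{2(Q+2)}\ge\frac43-\frac{17}6Q\qquad\text{if }Q\le\frac14.
\end{equation}

With $x=c^p$, put $z=e^{-x}$, $\beta=(1-z)/x$ and $\omega=(1-1/p)\beta$. Then $0<z<\beta$, and $R=z-\omega$ by \eqref{eq:R}. We have $z'=-z(1-z)$ and $\beta'=\beta(z-\beta)$. Therefore
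\begin{align*}
-R'&=R(1-R)+\omega(1-R-\beta),\\
R''&=-R'(1-2R-\omega)+\omega(\beta-z)(1-R-2\beta).
\end{align*}
The hypotheses give $0<R<1$ and $-R'>\frac32R(1-R)$. Since $0<\omega<\beta-R$, we obtain $R<\beta<1-R$ and
\[
\tfrac12R(1-R)<(\beta-R)(1-R-\beta)\le\tfrac14-R(1-R).
\]
Thus $R<1/2$ and $R(1-R)<1/6$, so $R<2/9$.

Let $\theta=\beta/(1-R)\in(0,1)$. Since $100\theta^2-59\theta+9>0$, we have $\theta(1-2\theta)/(1-\theta)<9/50$. Using $|R'|>\omega(1-R-\beta)$, we conclude that
\[
\frac{R''}{|R'|}\le1-2R+\frac{\beta\max\{1-R-2\beta,0\}}{1-R-\beta}<1-2R+\frac9{50}(1-R).
\]
The last expression is less than $\frac43-\frac{17}6R$ when $R<23/98$. As $2/9<23/98<1/4$, the lemma follows from \eqref{eq:Qlower}.
\end{proof}

Let $\eta_p$ satisfy $Q(\eta_p)=1/p$. For $\eta>\eta_p$, define $\xi_0(\eta)$ by $R(\xi_0(\eta))=Q(\eta)$, and put $\Lambda_0(\eta)=\eta-\xi_0(\eta)$. Then $\Lambda_0\to\infty$ as $\eta\downarrow\eta_p$, and $\Lambda_0'=1-Q'/R'\to1$ as $\eta\to\infty$. At every zero of $\Lambda_0'$, Lemma~\ref{lem:tangent} gives
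\[
\Lambda_0''=\frac{Q''-R''}{|R'|}>0.
\]
So $\Lambda_0$ has exactly one critical point, and it is a nondegenerate minimum.

\begin{proof}[Proof of Theorem~\ref{thm:main} for short steps]
Choose $\eta_1>\eta_p$ so close to $\eta_p$ that $\Lambda_0'(\eta_1)<0$, and that the height $c_1$ corresponding to $\xi_0(\eta_1)$ is less than $s_0/4$. Choose $c_2>u_0$ so that $R'<0$ for $0<c\le c_2$. Consider the strip
\[
\mcS=\{c_1/2\le c\le c_2,\quad q\ge\sqrt{p-1}\}.
\]
All error terms below are uniform on $\mcS$, together with their derivatives of any fixed order in $(\xi,\eta)$.

Put $D=\eps q$ and $\chi(\theta)=\int_\theta^1\psi(qr)\dd r$. The equations \eqref{eq:matching} become
\[
D_+\int_0^1f(w+D_+\chi)\dd\theta=\tau,\qquad D_-\int_0^1f(w+D_-\chi)\dd\theta=-\sigma .
\]
The functions $\psi(qr)$ and $\alpha(qr)$, and each of their $\eta$-derivatives, are bounded uniformly in $q$ and $r$. For small $T$, the implicit function theorem thus gives unique small roots
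\[
D_+=\tau g(c)\bigl(1+O(\tau)\bigr),\qquad D_-=-\sigma g(c)\bigl(1+O(\sigma)\bigr).
\]
They describe all solutions with $(c,q)\in\mcS$, since $|D_\pm|\le Tg(c_2+T)$ by \eqref{eq:basic}. Formula \eqref{eq:n} gives $n=D\bigl[\frac12W(q)(R-Q)+O(D)\bigr]$. Hence
\begin{equation}\label{eq:short}
\mcD:=\frac{2\Delta}{Tg(c)W(q)}=R(\xi)-Q(\eta)+O(T),\qquad \log(\lambda\tau)=\eta-\xi+O(T).
\end{equation}

Let $T$ be small. Then $\partial_\xi\mcD<0$ and $\partial_\xi\lambda<0$ on $\mcS$. For each $\eta\ge\eta_1$, the function $\mcD$ has exactly one zero $\xi(\eta)=\xi_0(\eta)+O(T)$ in $\mcS$. On this graph,
\begin{equation}\label{eq:Lshort}
\Lambda=\Lambda_0-\log\tau+O(T),
\end{equation}
uniformly with derivatives on $[\eta_1,\infty)$. The properties of $\Lambda_0$ now give (H2).

It remains to examine the other critical points. By Lemma~\ref{lem:first}, they satisfy $q>\sqrt{p-1}$ and $c<u_0+T<c_2$. If $\eta<\eta_1$ and $2c_1\le c\le c_2$, then $R-Q$ is bounded above by a negative constant, so $\mcD<0$. Hence every critical point off the graph has $c<2c_1$, and so $s<s_0$. Proposition~\ref{prop:small} completes the verification of (H1), and Lemma~\ref{lem:criterion} applies.
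\end{proof}

\subsection{Long steps}

\begin{proof}[Proof of Theorem~\ref{thm:main} for long steps]
Let $\tau\to\infty$ with $\sigma\ge1$, and put $L=\ell(\tau)\sim p\tau^{p-1}$. Constants depend only on $p$. We use repeatedly that $g/G\sim\ell$ at infinity.

\emph{Step 1: location of the critical points.} At a critical point, Lemma~\ref{lem:first} and \eqref{eq:basic} give $c<u_1$ and $s\asymp s-c\asymp\tau$. By \eqref{eq:local} and \eqref{eq:wplus},
\[
G(c)<\dot w_+\le\frac{2G(s)g(c)}{g(s)-g(c)}\le\frac{Cg(c)}L .
\]
Hence $c\le C/L$. Since $\dot w_+>0$, we also have $I<f(y_+)$. Put
\[
\kappa=-\frac{E\rho'(E)}{\rho(E)}=\frac1{(1+E)(2+E)}.
\]
Convexity of $\rho$ and an integration by parts give
\[
I\ge\frac\kappa{y_+-w}\int_w^{y_+}|f'(y)|(y-w)\dd y=\kappa\left(\frac{s-c}{y_+-w}-f(y_+)\right).
\]
Therefore $\kappa(s-c)\le2G(s)/g(s)\le C/L$, and so $E^2\ge\tau L/C$. In the coordinates
\[
\xi=Lc,\qquad \eta=\log\frac E{\sqrt{\tau L}},
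\]
all critical points thus lie in $\mcS=\{0<\xi\le C_0,\ \eta\ge-C_0\}$, for some constant $C_0\ge p+2$. In Steps 2 and 3, and in \eqref{eq:Dlong}, $o(1)$ denotes a function that tends to $0$ uniformly on $\mcS$, together with its derivatives of any fixed order in $(\log\xi,\eta)$.

\emph{Step 2: the positive step.} The first equation in \eqref{eq:matching} reads $\tau=s-c+X$, where
\[
X=\int_c^s\bigl(\rho(E\chi(u))-1\bigr)\dd u,\qquad \chi(u)=\frac{G(s)-G(u)}{G(s)-G(c)}.
\]
Every solution with $(\xi,\eta)\in\mcS$ has $s\asymp\tau$, by \eqref{eq:basic}. Split the integral at $s-1$.

On $[c,s-1]$ we have $\chi=1+O(e^{-L/C})$. Since $\rho(k)-1=(1+O(1/k))/(2k^2)$ at infinity, this part is asymptotic to $s/(2E^2)$. On $[s-1,s]$ we have $\chi\ge C^{-1}\min\{1,L(s-u)\}$. Since $\rho-1$ is integrable, this part is at most $C/(EL)+C/E^2$, which is negligible compared with $1/L$. It follows that $S=L(s-\tau)$ is bounded, and that for bounded $S$,
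\[
LX=\tfrac12e^{-2\eta}+o(1).
\]

This estimate can be differentiated in $(S,\log\xi,\eta)$. On the first part, the derivatives of $\chi$ are $O(e^{-L/C})$, and the expansion of $\rho$ can be differentiated in $\log k$. On the second part, substitute $u=s-z$. The derivatives of $\log\chi$ are then bounded, because $G(s)-G(s-z)=\int_0^zg(s-r)\dd r$ and $|g^{(j)}|\le C_jL^jg$ on $[\tau-2,\tau+1]$. Moreover, $|(k\partial_k)^j(\rho-1)|\le C_j(\rho-1)$ for all $k>0$. The height $c$ enters only through the lower limit of integration and through $G(c)$, so the same bounds hold after one further derivative $\partial_\xi$.

The equation $S-\xi+LX=0$ therefore has a unique bounded root $S=\xi-\frac12e^{-2\eta}+o(1)$ for each point of $\mcS$. Now $\lambda=E/(G(s)-G(c))$ and $\log G(s)=\log G(\tau)+S+o(1)$. Hence
\begin{equation}\label{eq:lamlong}
\log\lambda=\Lambda_\tau+\eta-\xi+\tfrac12e^{-2\eta}+r_\tau,\qquad \Lambda_\tau:=\log\frac{\sqrt{\tau L}}{G(\tau)},
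\end{equation}
where $r_\tau=o(1)$ and $\partial_\xi r_\tau=o(1)$.

\emph{Step 3: the negative step.} Put $\eps=|\eps_-|$ and $B=y_-/\eps$, so that $\eps=w/(B+E)$. The second equation in \eqref{eq:matching} reads
\[
\sigma=U(\eps,B,E):=\eps\int_0^Ef\bigl(\eps(B+k)\bigr)\rho(k)\dd k .
\]
By \eqref{eq:near0} and $\rho(k)\le1+k^{-1/2}$, we have $\sigma\le c+C\eps^{1-\gamma}B^{1/2-\gamma}$. Here $\sigma\ge1$, while $c$ and $\eps$ tend to $0$. It follows that $B\to0$ and
\[
U\le C\eps^{1-\gamma}B^{1/2-\gamma}\le-C'B\,\partial_BU .
\]
The last inequality comes from the range $0<k<B$ in the integral for $\partial_BU$.

After the substitution $k=E\theta$, \eqref{eq:near0} shows that each derivative of $U$ in $(\log\eps,\log B,\log E)$ is $O(U)$. Also $\partial\log\eps/\partial\log B=-B/(B+E)\to0$. Implicit differentiation of $\log U=\log\sigma$ shows that each derivative of $\log B$ in $(\log w,\log E)$ is bounded. Thus $B/E=o(1)$. Since $\lambda\mu=(B+E)/G(c)$,
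\begin{equation}\label{eq:mulong}
\log(\lambda\mu)=C_\tau+\eta-(p+1)\log\xi+o(1),
\end{equation}
where $C_\tau$ does not depend on $(\xi,\eta)$.

\emph{Step 4: the critical points.} At fixed $\lambda$, \eqref{eq:lamlong} gives $\mathrm d\xi/\mathrm d\eta=1-e^{-2\eta}+o(1)$. By \eqref{eq:mulong},
\begin{equation}\label{eq:Dlong}
\mcD:=-\xi\,\frac{\mathrm d\log\mu}{\mathrm d\eta}=(p+1)(1-e^{-2\eta})-\xi+o(1).
\end{equation}
At a zero of $\mcD$, \eqref{eq:mulong} shows that $\mathrm d\log\xi/\mathrm d\eta$ is bounded. There we have
\[
\frac{\mathrm d\mcD}{\mathrm d\eta}=(2p+3)e^{-2\eta}-1+o(1).
\]
So for large $\tau$, every critical point with $\eta\le\eta_1:=\frac12\log2$ satisfies $\mu_\lambda''<0$.

For $\eta\ge\eta_1$, the zeros of $\mcD$ lie in $\xi\ge1/2$, where $\partial_\xi\mcD<0$. They form a graph $\xi(\eta)=(p+1)(1-e^{-2\eta})+o(1)$. By \eqref{eq:lamlong}, $\partial_\xi\lambda<0$, and on the graph
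\begin{equation}\label{eq:Llong}
\Lambda(\eta)=\Lambda_\tau+\eta-(p+1)+\bigl(p+\tfrac32\bigr)e^{-2\eta}+o(1),
\end{equation}
uniformly with derivatives on $[\eta_1,\infty)$. Thus (H1) and (H2) hold for large $\tau$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Steps of arbitrary length}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
At a critical point, Lemma~\ref{lem:first} and \eqref{eq:basic} give $\sqrt{p-1}<q<\lambda\tau g(u_1+\tau)$. So (a) follows from Lemma~\ref{lem:count}.

If $\lambda<\lambda_D$, then $\mu_\lambda$ is bounded on bounded intervals, and by \eqref{eq:local} it is increasing for large $q$. If $\lambda\ge\lambda_D$, each large value is taken at least once on the first component of $\Omega_\lambda$ and at least twice on the last. This proves (c).

For (b), consider a sequence of solutions with $\lambda\to\infty$, $(\tau,\sigma)$ in a compact set, $q\ge\sqrt{p-1}$ and $c\le u_1$. We may assume that $\tau,\sigma,s,c,b$ converge. By \eqref{eq:basic}, $s-c$ stays away from $0$, so $E=\lambda(y_+-w)\asymp\lambda$. In particular $\eps_\pm\to0$ and $\eps_\pm q-(y_\pm-w)\to0$.

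We claim that $I\to0$. On the lower half of $[w,y_+]$ the integrand of $I$ is at most $CE^{-2}y|f'(y)|$, and $y|f'|$ is integrable at $0$. On the upper half $f'$ is bounded, so that part is $O(1/\lambda)$. If $c\to0$, then \eqref{eq:wplus} gives $\dot w_+\asymp g(c)$, whereas $\dot w_-=\varphi(w)+n_-=O(w)$ by \eqref{eq:n}. Thus
\begin{equation}\label{eq:csmall}
\text{if $c\to0$ along such a sequence, then eventually }\mu_\lambda'<0.
\end{equation}

Now suppose that the sequence consists of critical points, and let $s,c,b$ denote the limits. By \eqref{eq:csmall}, $c>0$. On the negative step every solution satisfies
\[
v(t)\ge q\,\frac{g(u(T))}{g(u(\tau))}\,\frac{T-t}\sigma .
\]
If $b=c$, this would give $u'\to-1$ on $(\tau,T)$, which is absurd. So $0\le b<c<s$. Put $u_+=s$, $u_-=b$ and
\[
\ell_\pm=\frac{g(u_\pm)-g(c)}{G(u_\pm)-G(c)}.
\]
On a step with $u_\pm>0$, the measure $|\eps|\dd v=\rho(K(v))\,|\mathrm dy|$ differs from $|\mathrm dy|$ by a total mass of at most $|\eps|$. We can therefore pass to the limit in $\eps H$ and $\av\Theta$. Using \eqref{eq:f} and \eqref{eq:m}, we find
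\[
m\to\frac{g(u_\pm)}{\ell_\pm},\qquad \dot w\to\frac{g(c)}{\ell_\pm},\qquad
\av\Theta\to\frac{f'(G(u_\pm))-f'(G(c))}{f(G(c))-f(G(u_\pm))}.
\]
Substitution in \eqref{eq:second0} gives
\begin{equation}\label{eq:limit}
\ddot w_\pm-\dot w_\pm\to-\frac{g(c)g(u_\pm)}{\ell_\pm^2}\cdot\frac{\ell(u_\pm)-\ell(c)}{g(u_\pm)-g(c)}.
\end{equation}
If $b=0$, then $|\eps_-|H_-\ge f(y_-)-f(w)\to\infty$, so $m_-\to0$. We still have $\dot w_-\to G(c)=g(c)/\ell_-$. Since $\Theta>0$, \eqref{eq:second0} gives $\liminf(\ddot w_--\dot w_-)\ge0$.

In both cases $\Delta=0$ forces $\ell_+=\ell_-$. These numbers are the means of $\ell$, with weight $g$, over $(c,s)$ and $(b,c)$. So $\ell$ takes their common value in each of the two intervals. As $\ell$ first decreases and then increases, we get $\ell(s)>\ell(c)$, and also $\ell(b)>\ell(c)$ if $b>0$. The limit in \eqref{eq:limit} is thus negative on the positive step, and positive on the negative step when $b>0$. By Lemma~\ref{lem:second}, $\mu_\lambda''>0$ eventually.

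Hence, for large $\lambda$, every critical point is a nondegenerate minimum. The first component of $\Omega_\lambda$ then contains none, and every other component contains exactly one. Suppose that one of these other components is bounded. To the right of its minimum we have $q>\sqrt{p-1}$ and $\mu_\lambda'>0$, while $c\to0$ at its right endpoint. For large $\lambda$ this contradicts \eqref{eq:csmall}. So for large $\lambda\ge\lambda_D$ there is exactly one critical point, and Lemma~\ref{lem:count} gives (b).
\end{proof}

\section{Asymptotics of the thresholds}\label{sec:asymptotics}

The proof of Theorem~\ref{thm:main} also locates the onset of nonuniqueness.

\begin{corollary}
Let $g=e^{u^p}-1$, and regard $Q$ as a function of $q$. As $\tau+\sigma\to0$,
\[
\lambda_c\tau\longrightarrow\min_{0<u<u_0}\frac{Q^{-1}\bigl((g/g')'(u)\bigr)}{g(u)}.
\]
As $\tau\to\infty$, uniformly for $\sigma\ge1$,
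\[
\lambda_c\sim p^{3/2}\sqrt{2p+3}\;e^{-p-1/2}\,\tau^{3p/2-1}e^{-\tau^p},\qquad
\frac{\lambda_D}{\lambda_c}\longrightarrow\frac{e^{p+1}}{\sqrt{2p+3}}.
\]
\end{corollary}

\begin{proof}
The first limit is $\exp(\min\Lambda_0)$, by \eqref{eq:Lshort}. For long steps, \eqref{eq:Llong} gives
\[
\log\lambda_c=\Lambda_\tau+\tfrac12\log(2p+3)-p-\tfrac12+o(1),
\]
and $e^{\Lambda_\tau}\sim p^{3/2}\tau^{3p/2-1}e^{-\tau^p}$.

Fix a large $\tau$ and let $\lambda\uparrow\lambda_D$. The local maximum of $\mu_\lambda$ stays in $\mcS\cap\{\eta\le\eta_c\}$, and $\mu_+\to\infty$. So $\xi\to0$ there, by \eqref{eq:mulong}. By \eqref{eq:Dlong}, every limit value of $\eta$ is $o(1)$ as $\tau\to\infty$. Then \eqref{eq:lamlong} gives $\log\lambda_D=\Lambda_\tau+\frac12+o(1)$.
\end{proof}

\begin{remark}
Section~\ref{sec:shooting}, Proposition~\ref{prop:small} and Lemmas~\ref{lem:count} and \ref{lem:criterion} hold for all step lengths. Condition \eqref{eq:lengths} is used only to verify (H1) and (H2). Without it, the bound $N\le3$ for $g=e^{u^p}-1$ remains open when $\lambda$ lies between the ranges of Theorem~\ref{thm:all}(a) and (b).
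\end{remark}

\begin{thebibliography}{99}

\bibitem{BF2020}
A. Boscaggin and G. Feltrin, Pairs of positive radial solutions for a Minkowski-curvature Neumann problem with indefinite weight, \emph{Nonlinear Anal.} 196 (2020), 111807.

\bibitem{BFP2020}
A. Boscaggin and G. Feltrin, Positive periodic solutions to an indefinite Minkowski-curvature equation, \emph{J. Differential Equations} 269 (2020), 5595--5645.

\bibitem{BFZ2021}
A. Boscaggin, G. Feltrin and F. Zanolin, Uniqueness of positive solutions for boundary value problems associated with indefinite $\phi$-Laplacian-type equations, \emph{Open Math.} 19 (2021), doi:10.1515/math-2021-0003.

\bibitem{BFZ2023}
A. Boscaggin, G. Feltrin and F. Zanolin, Positive solutions for a Minkowski-curvature equation with indefinite weight and super-exponential nonlinearity, \emph{Commun. Contemp. Math.} 25 (2023), 2250005.

\bibitem{C2026}
A. Cagnetta, A uniqueness result for two-step indefinite $p$-Laplacian equations, arXiv:2610.06068 (2026).

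\bibitem{MSZ2023}
R. Ma, X. Su and Z. Zhao, Global structure of positive solutions for a Neumann problem with indefinite weight in Minkowski space, \emph{J. Fixed Point Theory Appl.} 25 (2023), 43.

\bibitem{SMY2025}
X. Su, R. Ma and W. Yang, S-shaped connected components of positive solutions for Minkowski-curvature Neumann problems with indefinite weight, \emph{J. Math. Phys.} 66 (2025), 071510.

\bibitem{X1}
A. Xiao, Exact multiplicity for a Minkowski-curvature Neumann problem with a step weight, arXiv:2611.19891 (2026).

\bibitem{X2}
A. Xiao, Multiple positive solutions of Minkowski-curvature Neumann problems with a two-step indefinite weight, arXiv:2611.26113 (2026).

\bibitem{Z2026}
R. Ziegele, Positive solutions for an indefinite-weight Minkowski mean curvature Neumann problem: multiplicity and asymptotic behaviour, arXiv:2609.09894 (2026).

\end{thebibliography}

\end{document}
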